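\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\ind}{\mathbf 1}

\title[The loss in Kakeya--Nikodym bounds]{On the loss in sharp Kakeya--Nikodym bounds for eigenfunctions in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be the largest $L^2$-norm of a normalized eigenfunction $e_\la$ over a geodesic tube of width $\la^{-1/2}$, in dimension $d\ge3$. Qian recently bounded $\|e_\la\|_q^q$ by $\la^{(d-1)(q-2)/4}\kappa^{q-2}$ for $2<q\le\frac{2(d+2)}d$, up to a factor $\la^\varepsilon$. For every $q<\frac{2(d+2)}d$ we replace this factor by an explicit subpolynomial function of $1/\kappa$. For $q<\frac{2(d+3)}{d+1}$ it is a power of $\log(1/\kappa)$. At $q=\frac{2(d+2)}d$ we show that the estimate is false without a loss, already on the round sphere. The upper bounds use lossless subcritical decoupling. The counterexample combines a Besicovitch set with the Talbot effect.
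\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $d\ge3$, and $\Delta_ge_\la=\la^2e_\la$ with $\la\ge1$ and $\|e_\la\|_{L^2(M)}=1$. Writing $\varPi$ for the set of geodesic segments of length one and $\mathcal T_r(\gamma)$ for the $r$-neighborhood of $\gamma$, we put
$$
\kappa=\sup_{\gamma\in\varPi}\|e_\la\|_{L^2(\mathcal T_{\la^{-1/2}}(\gamma))},\qquad L=\log(10/\kappa),\qquad q_0=\frac{2(d+2)}d .
$$
Covering $M$ by tubes shows that $\la^{-(d-1)/4}\lesssim\kappa\le1$. Blair and Sogge \cite[Theorem 1.1]{BS15} proved that, for $q_0<q<\frac{2(d+1)}{d-1}$ and every $\varepsilon>0$,
\begin{equation}\label{BS}
\|e_\la\|_{L^q(M)}^q\le\la^{\frac{(d-1)(q-2)}4}\bigl(\varepsilon+C_\varepsilon\kappa^{q-2}\bigr)+C.
\end{equation}
One would like to know for which $q>2$ it is possible to take $\varepsilon=0$, that is, when
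\begin{equation}\label{clean}
\|e_\la\|_{L^q(M)}^q\le C\la^{\frac{(d-1)(q-2)}4}\kappa^{q-2}.
\end{equation}
Plane waves on a flat torus show that the power $q-2$ cannot be increased. Qian \cite{Q} showed that \eqref{clean} fails for $q>q_0$, and that for $2<q\le q_0$ it holds with an extra factor $C_\varepsilon\la^\varepsilon$. Our first result reduces this loss and makes it independent of $\la$.

\begin{theorem}\label{main}
Let $2<q<q_0$. There are constants $A$ and $C$, depending only on $(M,g)$ and $q$, such that
\begin{equation}\label{main1}
\|e_\la\|_{L^q(M)}^q\le C\la^{\frac{(d-1)(q-2)}4}\kappa^{q-2}\exp\bigl(A\sqrt{L\log L}\,\bigr).
\end{equation}
If $2<q<\frac{2(d+3)}{d+1}$, then moreover
\begin{equation}\label{main2}
\|e_\la\|_{L^q(M)}^q\le C\la^{\frac{(d-1)(q-2)}4}\kappa^{q-2}L^A .
\end{equation}
\end{theorem}

In particular \eqref{BS} holds for $2<q<q_0$, and in the range of \eqref{main2} one can take for $C_\varepsilon$ a power of $\log(1/\varepsilon)$ when $\varepsilon$ is small. We also obtain a refinement of the bound $\|e_\la\|_{L^1}\gtrsim\la^{-(d-1)/4}$ of Sogge and Zelditch \cite{SZ}. Plane waves show that it is optimal up to the logarithm.

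\begin{corollary}
There are $A,c>0$ such that $\|e_\la\|_{L^1(M)}\ge c\la^{-\frac{d-1}4}\kappa^{-1}L^{-A}$.
\end{corollary}

\begin{proof}
H\"older's inequality gives $\|e_\la\|_{L^1}\ge\|e_\la\|_{L^q}^{-q/(q-2)}$. Apply \eqref{main2}.
\end{proof}

Our second result settles the question at the endpoint, in the negative. Thus the factor $\la^\varepsilon$ in Qian's theorem cannot be dropped.

\begin{theorem}\label{counter}
For every $d\ge3$ there is a sequence of normalized eigenfunctions on the round sphere $S^d$ along which $\la\to\infty$, $\kappa\to0$, and
$$
\|e_\la\|_{L^{q_0}(S^d)}^{q_0}\ge c\,\la^{\frac{(d-1)(q_0-2)}4}\kappa^{q_0-2}\,(\log L)^{1-\frac2d}.
$$
\end{theorem}

We have not been able to decide whether \eqref{clean} holds with no loss for $2<q<q_0$, nor to find the true size of the loss at $q_0$.

Estimates of this kind began, on surfaces, with Bourgain \cite{B09} and Sogge \cite{S11}. Their purpose is to improve the universal bounds of \cite{S88} when $\kappa$ is small. After \eqref{BS}, Blair and Sogge \cite{BS17} obtained a power of $\kappa$ for $q>q_0$, and Gao, Wu and Xi \cite{GWX} extended the range up to a factor $\la^\varepsilon$. Liu and Xi \cite{LX} reached the optimal power $q-2$ for $q\le\frac{2(d+3)}{d+1}$, with the same loss, through a variable coefficient form of the weighted inequality of Carbery, Iliopoulou and Wang \cite{CIW}. The closest earlier works are \cite{LX} and \cite{Q}.

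Our upper bounds depend on the recent lossless decoupling theorem \cite{LD}. For \eqref{main2} we use it in a version of the induction behind refined decoupling \cite{GIOW,ILX}, arranged so that no pigeonholing is needed. For \eqref{main1} we borrow from \cite{Q} the idea of applying Plancherel's theorem in the direction of the relative velocity of two waves and decoupling in the remaining $d-2$ directions. We treat one of the two waves as a weight, which is merely averaged as the scale grows, and we freeze the relative velocity once at the outset. This is what keeps the loss small.

In \S2 we reduce Theorem~\ref{main} to a bilinear estimate. In \S3 we prove a weighted inequality, which yields \eqref{main2}. In \S4 we iterate it to obtain \eqref{main1}. Theorem~\ref{counter} is proved in \S5.

\section{Reduction to a bilinear estimate}

Let $n=d-1$ and $q=2+2s$. The right side of \eqref{clean} is then $C(\la^{n/2}\kappa^2)^s$, and the two ranges in Theorem~\ref{main} are $s<\frac2d$ and $s<\frac2{d+1}$. We may assume that $\la$ is large.

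Write $z=(x,t)\in\R^n\times\R$, and let $Z\subset\R^d$ and $\Xi\subset\R^n$ be small cubes. We consider smooth real phases, defined near $2Z\times10\,\Xi$, such that
\begin{equation}\label{phase}
\|\phi_{x\xi}-I\|\le\tfrac14,\qquad \phi_t=\psi(z,\phi_x),\qquad \psi_{\zeta\zeta}(z,\zeta)\text{ is definite}.
\end{equation}
A \emph{ray of frequency $\xi$} is a level curve of $z\mapsto\phi_\xi(z,\xi)$. It is a graph over $t$ with velocity $v(z,\xi)=-\psi_\zeta(z,\phi_x(z,\xi))$, and $|v(z,\xi)-v(z,\xi')|\approx|\xi-\xi'|$. For $f$ supported in $2\Xi$ let
$$
Tf(z)=\la^{n/2}\int e^{i\la\phi(z,\xi)}f(\xi)\,d\xi .
$$
H\"ormander's $L^2$ theorem gives $\int|Tf(x,t)|^2dx\lesssim\|f\|_2^2$ for each $t$. Fix an integer $N_0>10d$. As in \cite{Q}, we use the local mass
$$
m_\delta f(z)=\int_{\R^n}\bigl|T(e^{-i\la\delta u\cdot\xi}f)(z)\bigr|^2\langle u\rangle^{-2N_0}du,\qquad\delta\ge0 .
$$
It plays the role of the average of $|Tf|^2$ over a ball of radius $\delta$, and $m_0f=c|Tf|^2$. For a cube $\tau$ put
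$$
\cH_\tau(f)=\sup_\gamma\int_{\gamma\cap2Z}m_{\la^{-1/2}}f\,dt,
$$
where $\gamma$ runs over the rays with frequency in $\tau$. We quote the following form of the usual parametrix from \cite[(2.2), (2.3) and (2.14)--(2.18)]{Q}, where $z$ is dilated by $\la$.

\begin{lemma}\label{param}
Up to an error which is $O(\la^{-\infty})$ in $L^\infty$, $e_\la$ is a sum of a fixed number of functions. In suitable coordinates each has the form
$$
\la^{n/2}\int e^{i\la\phi(z,\xi)}a(z,\xi)f(\xi)\,d\xi,
$$
where $\phi$ satisfies \eqref{phase}, $a$ is bounded in $C^\infty$ and vanishes for $z\notin Z$, $f$ is supported in $\frac12\Xi$, and
$$
\|f\|_2\lesssim1,\qquad\cH_{2\Xi}(f)\lesssim\la^{n/2}\kappa^2 .
$$
\end{lemma}

We need some elementary properties of the local mass (compare \cite[\S2]{Q}).

\begin{lemma}\label{mass}
Let $\la^{-1}\le\delta\le\la^{-1/2}$.
\begin{enumerate}
\item[(a)] If $|\partial^\alpha b|\lesssim_\alpha(\la\delta)^{|\alpha|}$, then $m_\delta(bf)\lesssim m_\delta f$. If the $f_j$ are supported in boundedly overlapping cubes of side $(\la\delta)^{-1}$, then $m_\delta(\sum f_j)\lesssim\sum m_\delta f_j$.
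\item[(b)] Let $f$ be supported within $O(\theta)$ of $\xi_1$, where $(\la\delta)^{-1}\le\theta\le1$. Then $m_\delta f(z)\approx m_\delta f(z')$ whenever $|\phi_\xi(z,\xi_1)-\phi_\xi(z',\xi_1)|+\theta|t-t'|\lesssim\delta$.
\item[(c)] If $0\le\delta'\le\delta$, then $\int_{|x-x_0|\lesssim\delta}m_{\delta'}f(x,t)\,dx\lesssim\delta^n m_\delta f(x_0,t)$. Hence the integral of $m_{\delta'}f$ over a set is dominated by that of $m_\delta f$ over its $\delta$-neighborhood in $x$.
\item[(d)] If $\operatorname{dist}(\tau,\operatorname{supp}f)\ge\Lambda\la^{-1/2}$, then $\cH_\tau(f)\lesssim\Lambda^{-1}\la^{n/2}\|f\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $f_z=e^{i\la\phi(z,\cdot)}f$ we have
\begin{equation}\label{mform}
m_\delta f(z)=c\,\delta^{-n}\int|\widehat{f_z}(u)|^2\langle u/\la\delta\rangle^{-2N_0}du .
\end{equation}
This is a multiple of the squared $H^{-N_0}$ norm of $f_z$ in the variable $\la\delta\xi$. So (a) follows by duality from the product rule and the local nature of the $H^{N_0}$ norm. In (b), the function $\la(\phi(z,\cdot)-\phi(z',\cdot))$ has gradient $O(\la\delta)$ within $O(\theta)$ of $\xi_1$. Its higher derivatives are $O(\la\delta/\theta)=O((\la\delta)^2)$. Apply (a) to its imaginary exponential, times a cutoff.

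For (c), first let $\delta'=0$ and $z_0=(x_0,t)$. Split $\widehat{f_{z_0}}$ into the parts with $|u|\le C\la\delta$ and $|u|>C\la\delta$, and insert a cutoff $\chi(\xi)$ equal to one on $2\Xi$. The first part is controlled by the $L^2$ bound for $T$. For the second, integration by parts gives
$$
\int e^{i\la(\phi(z,\xi)-\phi(z_0,\xi))+iu\cdot\xi}\chi(\xi)\,d\xi=O(|u|^{-\infty}),\qquad z=(x,t),\ |x-x_0|\lesssim\delta .
$$
By the Cauchy--Schwarz inequality this part contributes $O(m_\delta f(z_0))$ to $|Tf(z)|^2$. For $\delta'>0$, apply this case to $e^{-i\la\delta'u\cdot\xi}f$ and use
$$
\int\langle u\rangle^{-2N_0}\langle w-\epsilon u\rangle^{-2N_0}du\lesssim\langle w\rangle^{-2N_0},\qquad0\le\epsilon\le1 .
$$

In (d) we may assume that $\Lambda$ is large. By (a) we may also assume that $f$ is supported in a cube of side $\la^{-1/2}$, with center $\xi_1$. Let $z(t)$ be a ray of frequency $\xi\in\tau$ and put $\Gamma(t)=\phi_\xi(z(t),\xi_1)$. Linearizing the phase on the cube and using (a), we get
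$$
m_{\la^{-1/2}}f(z(t))\lesssim\la^{n/2}\int|\widehat{f_{z(t_0)}}(u)|^2\bigl\langle\la^{-1/2}u+\la^{1/2}(\Gamma(t)-\Gamma(t_0))\bigr\rangle^{-2N_0}du .
$$
Now $\Gamma'=\phi_{\xi x}(z,\xi_1)(v(z,\xi)-v(z,\xi_1))$, so $|\Gamma'|\approx|\xi-\xi_1|$ and $|\Gamma''|\lesssim|\xi-\xi_1|$. Thus $|\Gamma(t)-\Gamma(t')|\gtrsim\Lambda\la^{-1/2}|t-t'|$ on each of $O(1)$ time intervals. Integrating in $t$ gives (d).
\end{proof}

The next result is proved in \S3 and \S4. Here $C_0$ is a large constant.

\begin{proposition}\label{bil}
Let $f_1$ be supported in $2\Xi$, and let $f_2$ be supported in a cube $\tau_0\subset2\Xi$ of side $\Lambda\la^{-1/2}$, where $\Lambda\ge C_0$. Then
\begin{equation}\label{bileq}
\int_Z|Tf_2|^2|Tf_1|^{2s}dz\lesssim\cM(\Lambda)\,\cH_{\tau_0}(f_1)^s\|f_2\|_2^2
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $0<s<1$ and $\cM(\Lambda)=\Lambda^{d+1}$;
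\item[(ii)] $0<s<\frac2{d+1}$ and $\cM(\Lambda)=(\log\Lambda)^A$;
\item[(iii)] $0<s<\frac2d$ and $\cM(\Lambda)=\exp(A\sqrt{\log\Lambda\,\log\log\Lambda})$, provided that $f_1$ is supported in a translate of $\tau_0$ at distance $\approx\Lambda\la^{-1/2}$ from $\tau_0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The error in Lemma~\ref{param} is harmless, since $\la^{n/2}\kappa^2\gtrsim1$. Expand $a$ in a Fourier series in $\xi$. The coefficients decay rapidly, while multiplying $f$ by $e^{i\nu\cdot\xi}$ increases $\cH_{2\Xi}(f)$ at most polynomially in $\nu$. So it suffices to estimate $\|Tf\|_{L^q(Z)}$ when $\|f\|_2\le1$ and $\cH_{2\Xi}(f)\le\la^{n/2}\kappa^2$.

Subdivide $\Xi$ dyadically down to cubes $\vartheta$ of side $\theta_0\in[C_0,2C_0)\la^{-1/2}$. Cubes of side $2^k\theta_0$ form generation $k$. Take a smooth partition of unity $\chi_\vartheta$ on $\frac12\Xi$ adapted to the cubes $\frac32\vartheta$, and put $f_\tau=\sum_{\vartheta\subset\tau}\chi_\vartheta f$. Write $\tau\sim\tau'$ if these are cubes of the same generation which do not touch and whose centers are at most five side lengths apart in each coordinate.

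We use a broad--narrow decomposition in the manner of \cite{BG}. Fix $z$ and start with the collection $\{\Xi\}$. Among the children of the current collection choose $\tau$ for which $|Tf_\tau(z)|$ is largest. The children that touch $\tau$, together with $\tau$, form the next collection. Each of the $O(1)$ discarded children $\tau'$ satisfies $\tau'\sim\tau$ and $|Tf_{\tau'}(z)|\le|Tf_\tau(z)|$. Therefore
$$
|Tf|\lesssim\max_\vartheta|Tf_\vartheta|+\sum_{k\ge0}\ \max_{\tau\sim\tau'\text{ of generation }k}\min(|Tf_\tau|,|Tf_{\tau'}|).
$$
By Lemma~\ref{mass}(a) and (d), for such a pair
$$
\cH_{\frac32\tau}(f_{\tau'})\lesssim\la^{n/2}\min(\kappa^2,2^{-k}).
$$
Bound each maximum by the corresponding $\ell^q$ sum. Apply (i) to the first term, and (ii) or (iii) to the others. Since $\sum_\tau\|f_\tau\|_2^2\lesssim1$ in each generation,
$$
\|Tf\|_{L^q(Z)}\lesssim(\la^{n/2}\kappa^2)^{s/q}+\sum_{k\ge0}\Bigl[\cM(2^{k+2}C_0)\bigl(\la^{n/2}\min(\kappa^2,2^{-k})\bigr)^s\Bigr]^{1/q}.
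$$
There are $O(L)$ terms with $2^k\le\kappa^{-2}$, and the remaining ones are dominated by a geometric series. After increasing $A$ we obtain \eqref{main1} and \eqref{main2}.
\end{proof}

\section{A weighted estimate with logarithmic loss}

After a parabolic dilation, the lossless form \cite{LD} of the Bourgain--Demeter theorem \cite{BD} reads as follows.

\begin{theorem}[\cite{LD}]\label{dec}
Let $k\ge1$ and $2\le p<2+\frac4k$. Let $\zeta_j\in\R^k$ be finitely many $1$-separated points, and let $\widehat{F_j}$ be supported in
$$
\{(\zeta,\varsigma)\in\R^k\times\R:\ |\zeta-\zeta_j|\le1,\ |\varsigma-\tfrac12|\zeta|^2|\le1\}.
$$
Then $\|\sum F_j\|_p^2\le C_{p,k}\sum\|F_j\|_p^2$.
\end{theorem}

The same holds for functions with values in a Hilbert space. Indeed, pair them with a Gaussian vector, take $p$-th moments and use Minkowski's inequality.

Define $p$ by $s=1-\frac2p$, and let $\delta>0$ be a parameter. We shall use two norms on $\R^d$:
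\begin{align*}
\text{Case I:}&\quad s<\tfrac2{d+1},&&\|G\|_X=\|G\|_{L^p};\\
\text{Case II:}&\quad s<\tfrac2d,&&\|G\|_X=\delta^{-s/2}\|G\|_{L^p_{x',t}L^2_{x_1}}.
\end{align*}
In Case II, $x=(x_1,x')$ are arbitrary orthonormal coordinates on $\R^n$. The restrictions on $s$ say that Theorem~\ref{dec} applies with $k=n$ and with $k=n-1$, respectively. We write $\|G\|_{X(S)}=\|\ind_SG\|_X$.

\begin{lemma}\label{model}
Let $H$ be a definite symmetric matrix with $\|H^{\pm1}\|\lesssim1$, and let $\zeta_j\in\R^n$ be finitely many points with mutual distances $\gtrsim1$. Put
$$
P_j=\bigl(D_x-\zeta_j,\ D_t-H\zeta_j\cdot D_x+\tfrac12\zeta_j\cdot H\zeta_j\bigr).
$$
Then, in both cases, $\|\sum F_j\|_X^2\lesssim\sum_j\sum_{|\alpha|\le2d}\|P_j^\alpha F_j\|_X^2$ for $F_j\in C_0^\infty$.
\end{lemma}

\begin{proof}
Factor $\pm H=UU^T$ with $U$ upper triangular. The corresponding change of variables preserves the lines parallel to the $x_1$-axis, so we may assume that $H=I$.

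We first observe that the inequality of Theorem~\ref{dec}, for functions on $\R^d$, holds in the norm $X$. Only Case II needs proof. Take the Fourier transform in $x_1$ and multiply by $e^{-it\zeta_1^2/2}$. This is an isometry, and it produces $L^2(d\zeta_1)$-valued functions of $(x',t)$ with Fourier support near the paraboloid over $\R^{n-1}$. Group the indices $j$ according to the unit cube containing $\zeta_j'$, and decouple the groups by Theorem~\ref{dec} with $k=n-1$. Within a group the supports in $\zeta_1$ have bounded overlap, so Minkowski's inequality finishes this step.

Now choose $\beta\in C_0^\infty(\R^d)$ whose integer translates sum to one, and write $F_j=\sum_\nu\beta(P_j-\nu)F_j$. The operator $\beta(P_j-\nu)\langle P_j\rangle^{-2d}$ is convolution with a kernel of $L^1$ norm $O(\langle\nu\rangle^{-2d})$. The Fourier support of $\beta(P_j-\nu)F_j$ lies where $|\zeta-\zeta_j|\lesssim\langle\nu\rangle$ and $|\varsigma-\frac12|\zeta|^2|\lesssim\langle\nu\rangle^2$. Dilating parabolically and splitting into $O(\langle\nu\rangle^n)$ separated families, we get
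$$
\Bigl\|\sum_j\beta(P_j-\nu)F_j\Bigr\|_X\lesssim\langle\nu\rangle^{\frac n2-2d}\Bigl(\sum_j\|\langle P_j\rangle^{2d}F_j\|_X^2\Bigr)^{1/2}.
$$
This is summable over $\nu\in\mathbb Z^d$.
\end{proof}

For a cube $\tau$ with center $\xi_\tau$ and side $\theta$ put $\Phi_\tau(z)=(\phi_\xi(z,\xi_\tau),\theta t)$. By \eqref{phase},
\begin{equation}\label{lip}
|\Phi_\sigma(z)-\Phi_\sigma(z')|\lesssim|\Phi_\tau(z)-\Phi_\tau(z')|\qquad\text{if }\sigma\subset\tau .
\end{equation}
Fix $\theta_*$ with $C_0\la^{-1/2}\le\theta_*\le\frac12$, and set $\delta=(\la\theta_*)^{-1}$. Note that $\delta\le\theta_*$. A \emph{$\tau$-cell} $W$ is the preimage under $\Phi_\tau$ of a cube of the grid of mesh $\delta$, and $CW$ is the preimage of the dilated cube. Thus $W$ is a piece of tube of width $\approx\delta$ and length $\approx\delta/\theta$. We only consider cells close to $\frac32Z$.

From now on $f_\sigma=\ind_\sigma f$. The symbol $\E$ denotes an average over functions $\tilde f$ obtained by multiplying $f$ by functions of modulus one. The probability measure may change from line to line, but it never depends on the cell.

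\begin{lemma}\label{cell}
Let $f$ be supported in a cube $\tau$ of side $\theta\in[\theta_*,\frac12]$, and let $W$ be a $\tau$-cell.
\begin{enumerate}
\item[(a)] If $\theta=\theta_*$, then $\sup_W|Tf|^2\lesssim|W|^{-1}\,\E\int_{CW}|T\tilde f|^2$.
\item[(b)] If $\tau$ is partitioned into cubes $\sigma$ of side $\theta'\ge\theta_*$, and $4\theta'^2\ge\theta\max(\theta^2,\theta_*)$, then
$$
\|Tf\|_{X(W)}^2\lesssim\sum_\sigma\E\|T\tilde f_\sigma\|_{X(CW)}^2 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0(t)$ be the ray of frequency $\xi_\tau$ through a point $z_0\in W$, and put $y=x-x_0(t)$. This shear preserves the norm $X$. Let $b$ be a bump function of $(y/\delta,\theta(t-t_0)/\delta)$ which equals one on $W$ and is supported in $CW$. Put
$$
\Psi(y,t,\xi)=\phi(z,\xi)-\phi(z,\xi_\tau),\qquad J=\phi_{x\xi}(z_0,\xi_\tau),\qquad\zeta(\xi)=J(\xi-\xi_\tau),
$$
and $H=\psi_{\zeta\zeta}(z_0,\phi_x(z_0,\xi_\tau))$. The function $\Psi$ has bounded derivatives and vanishes when $\xi=\xi_\tau$. Also $\Psi_\xi(0,t,\xi_\tau)$ is independent of $t$, and \eqref{phase} gives $\Psi_{t\xi\xi}(0,t_0,\xi_\tau)=J^THJ$. By Taylor's formula, on $\operatorname{supp}b\times2\tau$,
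\begin{equation}\label{taylor}
\Psi_y=\zeta+O(\theta^2+\delta),\qquad\Psi_t=\tfrac12\zeta\cdot H\zeta+O(\theta^3+\theta\delta).
\end{equation}
These errors satisfy the same bounds after any number of applications of $\delta\partial_y$, $\delta\theta^{-1}\partial_t$ and $\theta\partial_\xi$.

Let $\zeta_\sigma=\zeta(\xi_\sigma)$ and
$$
P_\sigma=\Bigl(\frac{D_y-\la\zeta_\sigma}{\la\theta'},\ \frac{D_t-H\zeta_\sigma\cdot D_y+\frac\la2\zeta_\sigma\cdot H\zeta_\sigma}{\la\theta'^2}\Bigr).
$$
After a parabolic dilation these are the operators of Lemma~\ref{model} for the points $\zeta_\sigma/\theta'$. When applied to $e^{i\la\Psi}$ they produce, by \eqref{taylor}, the factors
$$
\frac{\zeta-\zeta_\sigma+O(\theta^2+\delta)}{\theta'}\qquad\text{and}\qquad\frac{\frac12(\zeta-\zeta_\sigma)\cdot H(\zeta-\zeta_\sigma)+O(\theta^3+\theta\delta)}{\theta'^2}.
$$
Since $\theta^3+\theta\delta\lesssim\theta'^2$, these are bounded for $\xi\in2\sigma$, along with all their derivatives in $\delta\partial_y$, $\delta\theta^{-1}\partial_t$ and $\theta'\partial_\xi$. The vector fields in $P_\sigma$ are bounded linear combinations of $\delta\partial_y$ and $\delta\theta^{-1}\partial_t$, because $\theta'\ge\theta_*$ and $4\theta'^2\ge\theta\theta_*$. Hence, with $F_\sigma=b\,e^{-i\la\phi(z,\xi_\tau)}Tf_\sigma$,
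$$
P_\sigma^\alpha F_\sigma=\la^{n/2}\int e^{i\la\Psi}a_\alpha(z,\xi)f_\sigma(\xi)\,d\xi,\qquad|(\theta'\partial_\xi)^\beta a_\alpha|\lesssim_{\alpha,\beta}\ind_{CW}(z)\quad\text{for }\xi\in2\sigma .
$$
Cutting off $a_\alpha$ to $2\sigma$ and expanding it in a Fourier series in $\xi$ gives
$$
|P_\sigma^\alpha F_\sigma|\lesssim\ind_{CW}\sum_{\nu\in\mathbb Z^n}\langle\nu\rangle^{-d}\,|T(e^{i\pi\nu\cdot\xi/\theta'}f_\sigma)| .
$$
Part (b) now follows from Lemma~\ref{model}. For (a) take $\sigma=\tau$. Then $P_\sigma=(\delta D_y,\delta\theta^{-1}D_t)$, and the claim follows from Sobolev's inequality.
\end{proof}

For a cube $\sigma$ of side $\theta_*$, still with $\delta=(\la\theta_*)^{-1}$, define the tube average
$$
\cA_\sigma^R\omega(z)=\frac{\theta_*}{\delta^d}\int_{|\Phi_\sigma(z')-\Phi_\sigma(z)|\le R\delta}\omega(z')\,dz' .
$$
The region of integration has diameter $O(R\la\delta^2)$. We shall always have $\theta_*\ge R\la^{-1/2}$ with $R$ large, so this diameter is $O(1/R)$.

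\begin{proposition}\label{stage}
Given $C_1\ge1$ there is $A$ with the following property. Let $K\ge1$ be a power of two, let $R\ge(2+\log K)^A$, and suppose that $\theta_*\ge R\la^{-1/2}$. Let $f$ be supported in a cube $\tau$ of side $K\theta_*\le\frac12$. Let $\omega\ge0$ be supported in $\frac54Z$, and let $0\le c_W\le\int_{C_1W}\omega$ for each $\tau$-cell $W$. Then, in Cases I and II,
\begin{equation}\label{stageeq}
\sum_Wc_W^s\|Tf\|_{X(W)}^2\le R\sum_\sigma\E\int|T\tilde f_\sigma|^2(\cA_\sigma^R\omega)^s\,dz,
\end{equation}
where the $\sigma$ partition $\tau$ into cubes of side $\theta_*$. If $K=1$, this holds with $X=L^p$ for all $0<s<1$.
\end{proposition}

\begin{proof}
Starting from $\theta=K\theta_*$, repeatedly replace $\theta$ by the largest number $\theta'=2^i\theta_*$ not exceeding $(\theta\max(\theta^2,\theta_*))^{1/2}$. While $\theta^2>\theta_*$ we have $\theta>1/K$ and $\theta'\le\theta^{3/2}$, as in the iteration of Pramanik and Seeger \cite{PS}. After that, $\theta'/\theta_*\le(\theta/\theta_*)^{1/2}$. So we reach $\theta_*$ in $k\lesssim\log(2+\log K)$ steps.

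Consider one step, from $\tau$ to a subcube $\sigma$. For each $\sigma$-cell $W'$ put
$$
c_{W'}=\sum_{W:\,CW\cap W'\ne\emptyset}c_W .
$$
By \eqref{lip}, each $CW$ meets $O(1)$ cells $W'$. Each time slice of $W'$ has diameter $O(\delta)$ and so meets $O(1)$ of the sets $CW$. Therefore, for any $G$,
$$
\|G\|_{X(CW)}^2\lesssim\sum_{W'}\|G\|_{X(CW\cap W')}^2,\qquad\sum_W\|G\|_{X(CW\cap W')}^p\lesssim\|G\|_{X(W')}^p .
$$
Combining these with Lemma~\ref{cell}(b) and H\"older's inequality in $W$, we find
$$
\sum_Wc_W^s\|Tf\|_{X(W)}^2\le C\sum_\sigma\E\sum_{W'}c_{W'}^s\|T\tilde f_\sigma\|_{X(W')}^2 .
$$

Apply this $k$ times. Let $\sigma$ now have side $\theta_*$. The final coefficient $c_{W'}$ is a sum of the original $c_W$ over chains of cells $W=W_0,\dots,W_k=W'$ with $CW_i\cap W_{i+1}\ne\emptyset$. Each $W$ starts at most $C^k$ chains. By \eqref{lip}, $\Phi_\sigma$ varies by $O((k+1)\delta)$ along a chain. If $A$ is large, it follows that
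$$
c_{W'}\le C^{k+1}|W'|\,\cA_\sigma^R\omega(z)\qquad\text{for all }z\in CW' .
$$
In both cases $\|1\|_{X(W')}^2\lesssim|W'|^{1-s}$. So Lemma~\ref{cell}(a) gives
$$
c_{W'}^s\|T\tilde f_\sigma\|_{X(W')}^2\le C^{k+1}\,\E\int_{CW'}|T\tilde f_\sigma|^2(\cA_\sigma^R\omega)^s .
$$
Sum over $W'$. The total constant is at most $C^{k+1}$ for some $C$, and this is at most $R$ for large $A$. When $K=1$ we have $k=0$, and no decoupling has been used.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bil}, (i) and (ii)]
Let $\sigma\subset\tau_0$ have side $\theta_*\ge R\la^{-1/2}$. Then $R\delta\le\la^{-1/2}$, so the region defining $\cA_\sigma^R$ at $z$ lies within $O(\la^{-1/2})$ of the ray of frequency $\xi_\sigma$ through $z$. By Lemma~\ref{mass}(c), for $0\le\delta'\le\la^{-1/2}$ and $z\in\frac32Z$,
\begin{equation}\label{final}
\cA_\sigma^R(m_{\delta'}f_1)(z)\lesssim\theta_*\delta^{-d}\la^{-n/2}\cH_{\tau_0}(f_1)=(\theta_*\la^{1/2})^{d+1}\cH_{\tau_0}(f_1).
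\end{equation}
Take $\omega=\ind_Z|Tf_1|^2$ and $X=L^p$. By H\"older's inequality,
\begin{equation}\label{holder}
\int|Tf_2|^2\omega^s\le\sum_W\Bigl(\int_W\omega\Bigr)^s\|Tf_2\|_{L^p(W)}^2 .
\end{equation}
Now \eqref{stageeq}, \eqref{final} and the $L^2$ bound for $T$ give \eqref{bileq} with $R(\Lambda/K)^{(d+1)s}$ in place of $\cM$. For (i), take $K=1$ and $R=C_0$, which is allowed if $C_0\ge2^A$. For (ii) we may assume, by (i), that $\Lambda$ is large. Take $R=(2+\log\Lambda)^A$ and choose $K$ with $R\le\Lambda/K<2R$.
\end{proof}

\section{Gaining a dimension}

We now prove Proposition~\ref{bil}(iii). By (i) we may assume that $\Lambda$ is large. Let $\Theta=\Lambda\la^{-1/2}$, and choose a power of two $K$ with
$$
\log K\approx\sqrt{\log\Lambda\,\log\log\Lambda}.
$$
Put $R=(2+\log K)^A$. Then $R\ll K$ and $K^2\le\Lambda$.

Set $\theta_1=\Theta/K$. Split $f_2$ into pieces supported in cubes of side $\theta_1$. Split $f_1$ by a smooth partition of unity at the same scale, which increases $\cH_{\tau_0}(f_1)$ by at most a constant factor. Cover $Z$ by balls of radius $1/K$. At the cost of a factor $K^C$ we may thus assume that $f_i$ is supported within $O(\theta_1)$ of a point $\xi_i$, and that we integrate over one such ball $B$, with center $z_B$. This cost is paid only once.

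Let $V=v(z_B,\xi_1)-v(z_B,\xi_2)$, so that $|V|\approx\Theta$. Then
\begin{equation}\label{frozen}
v(z,\xi_1)-v(z,\xi)=V+O(\Theta/K)\qquad\text{if }z\in CB,\ |\xi-\xi_2|\lesssim\theta_1 .
\end{equation}
We use Case II, with the $x_1$-axis in the direction $\mathbf e=V/|V|$.

Let $\theta_j=K^{1-j}\theta_1$ and $\delta_j=(\la\theta_j)^{-1}$ for $1\le j\le j_0$, where $j_0$ is the last index with $\theta_{j_0}\ge K\la^{-1/2}$. Then $j_0\le\log\Lambda/\log K$ and $\la\delta_j^2\le K^{-2}$. Let $B_j$ be the $C_2R\la\delta_j^2$-neighborhood of $B$, with $C_2$ a large constant, so that $B_j\subset2B$. For each of the subcubes $\tau$ of side $\theta_j$ of the cube carrying $f_2$, define
$$
\omega_\tau=\ind_{B_j}\,\cA_\tau^R(m_{\delta_j}f_1).
$$
The point is that these weights are essentially constant in the direction $\mathbf e$ over distances $K$ times the width of their tubes.

\begin{lemma}\label{invar}
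If $\tau$ has side $\theta_j$, $z\in B_j$ and $|\rho|\le K\delta_j$, then
$$
\omega_\tau(z)\lesssim\cA_\tau^{CR}(m_{\delta_j}f_1)(z+\rho\mathbf e).
$$
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the flow along the rays of frequency $\xi_1$ for time $\ell=\rho/|V|$. Its Jacobian is comparable to one. Since $\theta_1|\ell|\lesssim\delta_j$ and $\theta_1\ge\theta_j$, Lemma~\ref{mass}(b) gives $m_{\delta_j}f_1(\mathcal Fz')\approx m_{\delta_j}f_1(z')$. It remains to show that $\mathcal F$ maps the region defining $\cA^R_\tau$ at $z$ into the one defining $\cA_\tau^{CR}$ at $z+\rho\mathbf e$.

All points involved lie in $CB$. Let $J=\phi_{\xi x}(z_B,\xi_\tau)$. By \eqref{frozen}, the derivative of $\phi_\xi(\cdot,\xi_\tau)$ along the flow is
$$
\phi_{\xi x}(\cdot,\xi_\tau)\bigl(v(\cdot,\xi_1)-v(\cdot,\xi_\tau)\bigr)=JV+O(\Theta/K).
$$
Also $\theta_j|\ell|\lesssim\delta_j$. Hence
$$
\Phi_\tau(\mathcal Fz')-\Phi_\tau(z')=(\rho J\mathbf e,0)+O(\delta_j).
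$$
Since $\phi_{\xi x}(\cdot,\xi_\tau)=J+O(1/K)$ on $CB$, the difference $\Phi_\tau(z+\rho\mathbf e)-\Phi_\tau(z)$ has the same form. The claim follows.
\end{proof}

\begin{lemma}\label{step}
Let $j<j_0$, and let $f$ be supported in a cube $\tau$ of side $\theta_j$ as above. Then, with $\sigma$ running over its subcubes of side $\theta_{j+1}$,
$$
\int|Tf|^2\omega_\tau^s\le R^C\sum_\sigma\E\int|T\tilde f_\sigma|^2\omega_\sigma^s .
$$
\end{lemma}

\begin{proof}
Use the $\tau$-cells $W$ with $\theta_*=\theta_{j+1}$ and $\delta=\delta_{j+1}=K\delta_j$. H\"older's inequality in $(x',t)$ gives
$$
\int|Tf|^2\omega_\tau^s\le\sum_Wc_W^s\|Tf\|_{X(W)}^2,\qquad c_W=\delta\int\sup_{x_1}(\ind_W\omega_\tau)\,dx'dt .
$$
Average the inequality of Lemma~\ref{invar} over $|\rho|\le\delta$. Then use Fubini's theorem together with $CR\delta_j\le\delta$, and finally Lemma~\ref{mass}(c). This gives
$$
c_W\lesssim\int_{CW}\cA_\tau^{CR}(m_{\delta_j}f_1)\lesssim R^d\int_{C'W}m_{\delta_j}f_1\lesssim R^d\int_{C_1W}m_\delta f_1,
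$$
with $C_1$ independent of $A$. Only cells meeting $B_j$ contribute. Apply Proposition~\ref{stage} with $\omega$ equal to $CR^dm_\delta f_1$ on the union of the corresponding sets $C_1W$, and zero elsewhere. Then $\cA_\sigma^R\omega$ is supported within $O(R\la\delta^2)$ of $B_j$, and hence in $B_{j+1}$. So $\cA_\sigma^R\omega\lesssim R^d\omega_\sigma$.
\end{proof}

Let $\tau$ be the cube of side $\theta_1$ carrying $f_2$. Apply \eqref{holder} with $\omega=\ind_B|Tf_1|^2$, then the case of Proposition~\ref{stage} in which $\tau$ is not subdivided, and then Lemma~\ref{mass}(c). We get
$$
\int_B|Tf_2|^2|Tf_1|^{2s}\lesssim\E\int|T\tilde f_2|^2\omega_\tau^s .
$$
Now apply Lemma~\ref{step} $j_0-1$ times. For cubes $\sigma$ of side $\theta_{j_0}<K^2\la^{-1/2}$, \eqref{final} gives $\omega_\sigma\lesssim K^{2(d+1)}\cH_{\tau_0}(f_1)$. Using the $L^2$ bound for $T$, we obtain \eqref{bileq} with the constant
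$$
K^CR^{Cj_0}\le\exp\Bigl(C\log K+C\,\frac{\log\Lambda\,\log\log K}{\log K}\Bigr)\le\exp\bigl(C\sqrt{\log\Lambda\,\log\log\Lambda}\,\bigr).
$$
This completes the proofs of Proposition~\ref{bil} and Theorem~\ref{main}.

\begin{remark}
When $d=3$ the argument also reaches $q_0=10/3$. There Case II needs $L^6$ decoupling for the parabola, which costs $(\log K)^C$ at each step of Proposition~\ref{stage} by Guth, Maldague and Wang \cite{GMW}. Take $R=\exp(A(\log\log K)^2)$ and $\log K\approx\sqrt{\log\Lambda}\,\log\log\Lambda$. This gives \eqref{clean} with the extra factor $\exp(A\sqrt L\log L)$.
\end{remark}

\section{Failure at the endpoint}

In this section $s=2/d$ and $q=q_0=2+2s$. We build a Schr\"odinger wave on $\R^n$ as a product. In $d-2$ variables it is a periodic wave which refocuses at rational times, as in Bourgain's logarithmic example for the Strichartz estimate on the torus \cite{B93}. In the remaining variable it is a Besicovitch family of beams, which overlap heavily at just those times. We first explain how to pass to the sphere.

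For $p=(a,b)\in\R^{2n}$ let $g_p(x)=e^{ib\cdot x-|x-a|^2/2}$, and let $U(\varphi)=e^{-i\varphi(|D|^2+|x|^2-n)/2}$ be the harmonic oscillator group. Put
$$
\cK(u)=\sup_{a,b}\int_0^{2\pi}\int_{|x-a\cos\varphi-b\sin\varphi|\le2}|U(\varphi)u|^2\,dx\,d\varphi .
$$
We write $u(t)=e^{-it|D|^2/2}u$ for the free evolution.

\begin{lemma}\label{sphere}
For each Schwartz function $u\ne0$ there are spherical harmonics $e$ on $S^d$, of arbitrarily large frequency $\la$, with
$$
\|e\|_2^2\lesssim\|u\|_2^2,\qquad\sup_{\gamma\in\varPi}\int_{\mathcal T_{\la^{-1/2}}(\gamma)}|e|^2\lesssim\cK(u),\qquad\la^{-ns/2}\|e\|_q^q\gtrsim\int_0^{13}\|u(t)\|_q^q\,dt .
$$
The implicit constants depend only on $d$.
\end{lemma}

\begin{proof}
The three expressions on the right are continuous on the Schwartz space. So we may assume that $u$ is a finite linear combination of the $g_p$, that is, of functions $G_\alpha(x)=\exp(-\frac12|x|^2+\alpha\cdot x-\frac14\alpha\cdot\alpha)$ with $\alpha\in\mathbb C^n$. Recall that $U(\varphi)G_\alpha=G_{e^{-i\varphi}\alpha}$.

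Write the points of $S^d\subset\mathbb C\times\R^n$ as $(w,y)$, with $w=\sqrt{1-|y|^2}\,e^{i\varphi}$. The volume element is $dy\,d\varphi$. The polynomial
$$
\Bigl(w+k^{-1/2}\alpha\cdot y-\frac{\alpha\cdot\alpha}{4k}\,\bar w\Bigr)^k
$$
is harmonic, being a power of a null linear form. If $y=k^{-1/2}x$, its product with $e^{-ik\varphi}$ converges locally uniformly to $U(\varphi)G_\alpha(x)$ as $k\to\infty$, and it is $O_\alpha(e^{-|x|^2/4})$. Let $e_k$ be $k^{n/4}$ times the corresponding linear combination. Its frequency is $\sqrt{k(k+n)}$. By dominated convergence,
$$
\|e_k\|_2^2\to2\pi\|u\|_2^2,\qquad k^{-ns/2}\|e_k\|_q^q\to\int_0^{2\pi}\|U(\varphi)u\|_q^q\,d\varphi .
$$
The last integral dominates $\int_0^{13}\|u(t)\|_q^qdt$, by the lens transform
$$
|U(\varphi)u(x)|=(\cos\varphi)^{-n/2}\,|u(\tan\varphi)(x/\cos\varphi)|,\qquad|\varphi|<\pi/2 .
$$

Finally, consider any sequence of great circles. Their $y$-components have the form $k^{-1/2}(a_k\cos r+b_k\sin r)$ in terms of arc length $r$. If $|a_k|+|b_k|\to\infty$, the part of the tube where $|x|\le\rho$ has volume $o(k^{-n/2})$ for each fixed $\rho$. The Gaussian bound then shows that the mass of $e_k$ in the tube tends to zero. If $(a_k,b_k)$ is bounded, then along a subsequence the tubes lie in a fixed set $\{|x-a\cos\varphi-b\sin\varphi|\le2\}$. So the upper limit of the tube masses is at most $\cK(u)$.
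\end{proof}

To estimate $\cK$ we use, in one variable, the function $h_u(p)=|\langle u,g_p\rangle|^2$. The group $U(\varphi)$ acts on $h_u$ by rotations of $\R^2$. By Plancherel's theorem,
\begin{equation}\label{husimi}
\|u\|_2^2\approx\int h_u\,dp,\qquad\int_{|x-a|\le2}|u|^2dx\lesssim\int h_u(a,b)\,db .
\end{equation}

Let $N$ be large. Enumerate the fractions $a_i/r_i\in(0,1]$ in lowest terms with $r_i$ odd and $r_i\le N^{1/2}$. Let $I_i$ be the interval with center $4\pi a_i/r_i$ and radius $1/(10N^2)$. These intervals are disjoint and lie in $(0,13)$. Moreover
\begin{equation}\label{farey}
\sum_ir_i^{-2}\approx\log N .
\end{equation}

\begin{lemma}\label{talbot}
Let $w(x)=N^{-1}e^{-x^2/2N^2}\sum_{k=1}^Ne^{ikx}$. Then $\|w\|_2\lesssim1$. The integral of $|U(\varphi)w|^2$ over any interval of length $4$ is $O(1/N)$, uniformly in $\varphi$. Finally, $\|w(t)\|_q^q\gtrsim r_i^{-s}$ for $t\in I_i$.
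\end{lemma}

\begin{proof}
Evaluating the Gaussian integrals gives $h_w(p)\lesssim N^{-2}e^{-c|p|^2/N^2}$. This bound is invariant under rotations, so \eqref{husimi} gives the first two claims.

For $0\le t\le13$, Galilean invariance gives
$$
w(t)(x)=N^{-1}\sum_{k=1}^Ne^{i(kx-k^2t/2)}e^{-(x-kt)^2/2N^2}+O(N^{-2}).
$$
Let $t=4\pi a/r+\epsilon\in I_i$. Suppose that $|x|\le N$ and $x=2\pi b/r+\eta$, with $b\in\mathbb Z$ and $|\eta|\le1/(10N)$. The summand is $e^{2\pi i(bk-ak^2)/r}F(k/N)$, where
$$
F(\xi)=e^{i(N\eta\xi-N^2\epsilon\xi^2/2)}e^{-(x/N-t\xi)^2/2}.
$$
On $[0,1]$ we have $|F|+|F'|\lesssim1$ and $\operatorname{Re}F\gtrsim1$. Summing over residue classes modulo $r$ gives
$$
w(t)(x)=r^{-1}S\int_0^1F+O(r/N),
$$
where $S$ is a Gauss sum of modulus $r^{1/2}$. Since $r\le N^{1/2}$, it follows that $|w(t)(x)|\gtrsim r^{-1/2}$. These $x$ form a set of measure $\approx r$.
\end{proof}

The next lemma adapts the dyadic construction of Besicovitch sets (see \cite{Ke}), so that the compression depends on time in a prescribed way.

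\begin{lemma}\label{besi}
There are an integer $J\approx N^2\log N$ and points $p_j=(\alpha_j,j)\in\R^2$, $0\le j<2^J$, with the following property. For $t\in I_i$, the set $E_t=\bigcup_j[\alpha_j+jt-1,\alpha_j+jt+1]$ has measure $O(2^Jr_i^2N^{-4})$.
\end{lemma}

\begin{proof}
Let $n_i=\lceil N^2/r_i^2\rceil\ge N$ and $\eta_i=|I_i|/n_i\approx r_i^2N^{-4}$. Choose an integer $h\approx\log N$ with $2^{-h}\le\min\eta_i$. For each $i$ in turn, list the first $n_i+h$ terms of the progression of step $\eta_i$ starting at the left endpoint of $I_i$. This produces a sequence $t_1,\dots,t_J$ in $[0,13]$, and $J\approx N^2\log N$ by \eqref{farey}.

If $j=\sum_{l=1}^J\epsilon_l2^{J-l}$ with $\epsilon_l\in\{0,1\}$, put $\alpha_j=-\sum_l\epsilon_l2^{J-l}t_l$. Then
$$
\alpha_j+jt=\sum_l\epsilon_l2^{J-l}(t-t_l).
$$
Given $t\in I_i$, there is $l_0\le J-h$ with $|t-t_{l_0+k}|\le(k+1)\eta_i$ for $0\le k\le h$. The terms with $l\ge l_0$ therefore contribute
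$$
O\bigl(2^{J-l_0}(\eta_i+2^{-h})\bigr)=O(2^{J-l_0}\eta_i).
$$
The other terms take at most $2^{l_0}$ values. Since $2^{J-l_0}\eta_i\ge1$, we get $|E_t|\lesssim2^J\eta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $v=\sum_j\pm g_{p_j}$, a function of one variable, and put $u=v\otimes w\otimes\dots\otimes w$ with $d-2$ factors $w$. The $p_j$ are $1$-separated, so $h_v(p)\lesssim\sum_je^{-|p-p_j|^2/4}$ for any choice of signs. By \eqref{husimi}, $\|v\|_2^2\lesssim2^J$. Also, for any $p=(a,b)$,
\begin{align*}
\int_0^{2\pi}\!\int_{|x-a\cos\varphi-b\sin\varphi|\le2}|U(\varphi)v|^2
&\lesssim\sum_j\int_0^{2\pi}e^{-((p_j-p)\cdot(\cos\varphi,\sin\varphi))^2/4}d\varphi\\
&\lesssim\sum_j\langle j-b\rangle^{-1}\lesssim J .
\end{align*}
Together with Lemma~\ref{talbot} and the relation $sd=2$, this gives
\begin{equation}\label{upper}
\|u\|_2^2\lesssim2^J,\qquad\cK(u)^s\lesssim\bigl(JN^{-(d-2)}\bigr)^s\approx N^{4s-2}(\log N)^s .
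\end{equation}

Choose the signs independently at random. For $0\le t\le13$ we have $|g_{p_j}(t)|\gtrsim1$ on the $j$-th interval of $E_t$. So for $t\in I_i$, H\"older's inequality shows that the expected value of $\|v(t)\|_q^q$ is at least
$$
\int_{E_t}\Bigl(\sum_j|g_{p_j}(t)|^2\Bigr)^{1+s}\gtrsim2^{J(1+s)}|E_t|^{-s}\gtrsim2^JN^{4s}r_i^{-2s}.
$$
By Lemma~\ref{talbot} and \eqref{farey}, some choice of signs satisfies
\begin{equation}\label{lower}
\int_0^{13}\|u(t)\|_q^q\,dt\gtrsim2^JN^{4s-2}\sum_ir_i^{-2s-(d-2)s}\approx2^JN^{4s-2}\log N .
\end{equation}

Apply Lemma~\ref{sphere} with $\la\ge N$, and normalize the resulting eigenfunction. From \eqref{upper} and \eqref{lower} we obtain
\begin{equation}\label{ratio}
\|e_\la\|_q^q\gtrsim(\la^{n/2}\kappa^2)^s(\log N)^{1-s}\qquad\text{and}\qquad\la^{-ns/2}\|e_\la\|_q^q\gtrsim2^{-CJ}.
\end{equation}
On the other hand, interpolating \eqref{main2} with Sogge's bound \cite{S88} at the exponent $\frac{2(d+1)}{d-1}$ shows that $\la^{-ns/2}\|e_\la\|_q^q\lesssim\kappa^c$ for some $c>0$. The first inequality in \eqref{ratio} therefore forces $\kappa\to0$ as $N\to\infty$. The second gives $L\lesssim J\lesssim N^3$. Hence $\log N\gtrsim\log L$, and the theorem follows from \eqref{ratio}.
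\end{proof}

\begin{thebibliography}{99}

\bibitem{BS15} M. D. Blair and C. D. Sogge, \emph{On Kakeya--Nikodym averages, $L^p$-norms and lower bounds for nodal sets of eigenfunctions in higher dimensions}, J. Eur. Math. Soc. 17 (2015), 2513--2543.

\bibitem{BS17} M. D. Blair and C. D. Sogge, \emph{Refined and microlocal Kakeya--Nikodym bounds of eigenfunctions in higher dimensions}, Comm. Math. Phys. 356 (2017), 501--533.

\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{B09} J. Bourgain, \emph{Geodesic restrictions and $L^p$-estimates for eigenfunctions of Riemannian surfaces}, Amer. Math. Soc. Transl. Ser. 2, 226 (2009), 27--35.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

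\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024), 1387--1418.

\bibitem{GWX} C. Gao, S. Wu and Y. Xi, \emph{Sharp microlocal Kakeya--Nikodym estimates for eigenfunctions with applications}, arXiv:2509.01116.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020), 779--830.

\bibitem{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. 26 (2024), 875--917.

\bibitem{ILX} A. Iosevich, B. Liu and Y. Xi, \emph{Microlocal decoupling inequalities and the distance problem on Riemannian manifolds}, Amer. J. Math. 144 (2022), 1601--1639.

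\bibitem{Ke} U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. 31 (1999), 213--221.

\bibitem{LX} D. Liu and Y. Xi, \emph{Sharp Kakeya--Nikodym bounds for eigenfunctions via Mizohata--Takeuchi estimates}, arXiv:2612.43399.

\bibitem{LD} \emph{Lossless subcritical decoupling for positively curved hypersurfaces}, preprint, arXiv:2612.48329.

\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007), 61--103.

\bibitem{Q} S. Qian, \emph{A sharp endpoint Kakeya--Nikodym estimate for eigenfunctions}, arXiv:2612.50251.

\bibitem{S88} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988), 123--138.

\bibitem{S11} C. D. Sogge, \emph{Kakeya--Nikodym averages and $L^p$-norms of eigenfunctions}, Tohoku Math. J. 63 (2011), 519--538.

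\bibitem{SZ} C. D. Sogge and S. Zelditch, \emph{Lower bounds on the Hausdorff measure of nodal sets}, Math. Res. Lett. 18 (2011), 25--37.

\end{thebibliography}

\end{document}
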